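\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\def\CC{{\bf C}}
\def\PP{{\bf P}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\J{{\cal J}}
\def\fa{{\mathfrak a}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\title{\bf Eigenvalues of large order for the monodromy of the Milnor fibers of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Libgober, the order of a monodromy eigenvalue on $H_k$ of the Milnor fiber of an arrangement of rank at least $k+2$ divides the multiplicity of an edge of codimension at most $k+1$. We show that $k+1$ can be replaced by $k$, unless the order is bounded by a constant depending only on $k$. The codimension $k$ is optimal for every $k\ge2$.
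\end{abstract}

\section{Introduction.}

Let $\A$ be an arrangement of $d$ distinct hyperplanes $l_H=0$ in $\PP^n$. Its Milnor fiber is the affine hypersurface $F=\{\prod l_H=1\}$, on which the monodromy acts as multiplication by $e^{2\pi i/d}$. If the forms $l_H$ have rank $r$, the homology of $F$ stops in degree $r-1$. Below this degree the eigenvalues of the monodromy are restricted by the {\it edges} of $\A$, i.e. the non-empty intersections of its hyperplanes. We write $m(X)$ for the multiplicity of an edge $X$, the number of hyperplanes containing it.

Libgober \cite[Theorem 3.1]{L} proved that if $\xi$ is an eigenvalue on $H_k(F,\CC)$ with $k\le r-2$, then each hyperplane contains an edge $X$ of codimension at most $k+1$ with $\xi^{m(X)}=1$. Cohen, Dimca and Orlik \cite{CDO} gave a version for arbitrary local systems in terms of dense edges. Xie \cite{X} refined it: cohomology below the top degree forces the resonant dense edges to carry non-negative weights with the same positive sum on every hyperplane. These results do not bound the order of $\xi$ independently of $\A$. For $k=1$ such a bound was suggested by a conjecture of Papadima and Suciu \cite{PS}, and Xie, Yu and Zheng \cite{XYZ} recently proved that the order is at most $5$.

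Edges of codimension one have multiplicity one. So the theorem of \cite{XYZ} says that in degree one, apart from finitely many orders, the codimension in Libgober's theorem drops by one. In this note we prove this in every degree: {\it either $\xi^{m(X)}=1$ for an edge $X$ of codimension at most $k$, or the order of $\xi$ is at most a constant $C(k)$} (Corollary \ref{order}). The constant does not depend on the number of hyperplanes, on the dimension, or on any multiplicity. This is deduced from a statement about all local systems of rank one (Theorem \ref{main}). If there is cohomology in degree $k$ and no resonant edge of codimension at most $k$, then there are at least $d^{k+1}/C(k)$ resonant edges of codimension $k+1$ and of bounded multiplicity.

For eigenvalues carried by holomorphic forms we obtain more in section 4. The edge can then be chosen dense and inside any prescribed hyperplane, and all but boundedly many hyperplanes pass through at most $k$ edges. Section 5 shows that the codimension $k$ and the exponent $k+1$ are optimal, and that $C(k)\ge\binom{k+2}2$. We do not compute $C(k)$; for $k=1$ the explicit bound of \cite{XYZ} is not improved.

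\section{Preliminaries.}

\paragraph{2.1.}
Let $V$ be the space of linear forms on $\CC^{n+1}$. For a subspace $W\subset V$ and a point $p$, let $W(p)$ be the space of forms in $W$ vanishing at $p$. The arrangement is {\it essential} if the $l_H$ span $V$. A {\it vertex} is an edge of dimension zero. An edge is {\it dense} if the equations of the hyperplanes containing it cannot be split into two non-empty sets whose spans meet only in $0$.

Let $L$ be a complex local system of rank one on the complement $U$ of $\A$, with monodromy $\xi_H$ around $H$. An edge $X$, dense or not, is {\it resonant} if $\prod_{H\supset X}\xi_H=1$. Since $F$ is a cyclic cover of $U$, a $d$-th root of unity $\xi$ is an eigenvalue on $H_k(F,\CC)$ if and only if $H^k(U,L)\ne0$ for the local system with all $\xi_H=\xi$.

If $\A$ has rank at least $k+2$, its section by a generic $\PP^{k+1}$ is essential. The edges of the section correspond to the edges of $\A$ of codimension at most $k+1$, with the same codimension, multiplicity and density. By the Lefschetz theorem $H^k(U,L)$ is unchanged.

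\paragraph{2.2.}
If a circle acts on a space $Z$ and the monodromy of $L$ along the orbits is not $1$, then $H^*(Z,L)=0$. Indeed, a full rotation acts on cohomology both as the identity and as multiplication by this monodromy.

Call a smooth variety $Z$ with a local system $L$ {\it clean} if $H^*_c(Z,L)\to H^*(Z,L)$ is an isomorphism. This holds if, for some compactification $j:Z\to\bar Z$, the stalks of $Rj_*L$ vanish on $\bar Z-Z$. The latter condition is inherited by a generic member of a base point free linear system on $\bar Z$, since such a member is transversal to a Whitney stratification. If $Z$ is smooth and affine, then $H^i(Z,L)=0$ for $i>\dim Z$ and $H^i_c(Z,L)=0$ for $i<\dim Z$. So a clean affine variety has cohomology only in degree $\dim Z$.

\paragraph{2.3.}
Let $Z$ be smooth of pure dimension $k$, and let $L$ be given by a character of the group of a finite cyclic cover $\tilde Z\to Z$. We regard cohomology with coefficients in $L$ as an eigenspace in the cohomology of $\tilde Z$. Let $\bar Z$ be a smooth equivariant projective compactification of $\tilde Z$ with an invariant K\"ahler form. Suppose that $H_c^{k+2}(Z,L)=0$, and that $\gamma\in H^k_c(Z,L)$ has image of Hodge type $(a,k-a)$ in $H^k(\bar Z)$. This image is primitive, because its product with the K\"ahler class comes from $H_c^{k+2}(Z,L)$. If $\gamma_0$ is its harmonic representative, the Hodge--Riemann relations give
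\begin{equation}\label{HR}
\kappa\int_{\tilde Z}\gamma\wedge\bar\gamma=\|\gamma_0\|_{L^2}^2,
\end{equation}
where $\kappa\in\{\pm1,\pm i\}$ depends only on $a$ and $k$.

\paragraph{2.4.}
We shall use four further results.

(a) The rank one local systems with $H^k(U,L)\ne0$ form a finite union of torsion translates of subtori \cite{BW}.

(b) For $M$ points in a complex projective space and $\rho\ge2$, the number of lines containing at least $\rho$ of them is $O(M^2/\rho^3+M/\rho)$. This is the complex Szemer\'edi--Trotter theorem \cite{T}, after a generic projection to the plane.

(c) An irreducible projective variety of dimension $f$ and degree $\Delta$ imposes at most $\Delta(e+1)^f$ conditions on forms of degree $e$ \cite{C}.

(d) Let $\fa$ be an ideal sheaf on $\PP^n$ and $P\ne0$ a section of $\fa^s(N)$. Put $N'=\lfloor N/2\rfloor$ and $s'=\max(0,\lfloor s/2\rfloor-n+1)$. Then some non-zero section of $\fa^{s'}(N')$ vanishes at all points where $P$ has multiplicity at least $2n$. This is the argument of Waldschmidt and Skoda. The multiplier ideal $\J$ of $\frac12\,{\rm div}P$ vanishes at these points, it lies in $\fa^{s'}$ by Skoda's theorem, and $\J(N')$ is globally generated by Nadel vanishing and Castelnuovo--Mumford regularity \cite[9.3.2, 9.6.21, 9.4.8]{La}.

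\section{Bounds on the orders of the eigenvalues.}

\begin{theo}\label{main}
For each $k\ge1$ there is a constant $C(k)$ with the following property. Let $\A$ be an arrangement of $d$ hyperplanes of rank at least $k+2$, and let $L$ be a local system of rank one with $H^k(U,L)\ne0$. If no edge of codimension at most $k$ is resonant, then there are at least $d^{k+1}/C(k)$ resonant dense edges of codimension $k+1$ and multiplicity at most $C(k)$.
\end{theo}

By 2.1 this gives at once:

\begin{coro}\label{order}
Let $\A$ have rank at least $k+2$, and let $\xi$ be an eigenvalue of the monodromy on $H_k(F,\CC)$ of order greater than $C(k)$. Then $\xi^{m(X)}=1$ for an edge $X$ of codimension at most $k$.
\end{coro}

The proof of the theorem occupies the rest of this section. A cohomology class $c$ gives weights to the resonant vertices, namely the integrals of $c\wedge\bar c$ over the exceptional divisors. For $k=1$ the class $c\wedge\bar c$ is the one used in \cite{XYZ}. In place of the Hodge index theorem we show that a hypersurface carries weight at most proportional to its degree. An incidence bound then produces many vertices of small multiplicity, unless some subspaces of codimension two carry almost as much weight as a hyperplane. That case is excluded by projecting from these subspaces.

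From now on $n=k+1$ and $\A$ is essential in $\PP^n$. The letter $C$ denotes constants depending only on $n$.

\paragraph{Step 1. Weights.}
A {\it weight} assigns a number $b_X\ge0$ to each dense edge $X$. For a constructible set $Z\subset\PP^n$, let $b(Z)$ be the sum of the $b_X$ over those $X$ whose generic point lies in $Z$. A {\it simple zero} of a form is a point where it has multiplicity one. We call $b$ {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] $b(H)=1$ for all $H\in\A$.
\item[(A2)] Let $G_1,\dots,G_t$ be linear subspaces, each contained in a hyperplane of $\A$; here $t\ge0$ and repetitions are allowed. Let $\fa$ be the product of their ideals, let $N\ge t$, and let $P\ne0$ be a section of $\fa(N)$. Then the simple zeros of $P$ outside $\bigcup G_j$ have weight at most $N-\sum b(G_j)$.
\end{itemize}
Condition (A1) is the one appearing in \cite{X}. By (A2), every proper linear subspace has weight at most $1$.

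\begin{prop}\label{weights}
Suppose that $L$ has finite order, that all resonant edges are vertices, and that $H^k(U,L)\ne0$. Then there is an admissible weight supported on the resonant dense vertices.
\end{prop}

\begin{proof}
Blow up the set $S$ of resonant vertices, with exceptional divisors $E_p$, and remove the strict transforms of the hyperplanes. The resulting variety $Y$ is the union of $U$ and of affine open sets $U_p\subset E_p\cong\PP^k$. The system $L$ extends to $Y$. A tilde will denote the preimage in the corresponding cyclic cover of $Y$.

Let $\fa$ and $N$ be as in (A2). On $Y$ a form $l_H$ vanishes only along the $U_p$ with $p\in H$, and there to first order. The ideal of $G_j$ contains some $l_H$, so on $Y$ it defines the divisor $\sum_{p\in S\cap G_j}U_p$. Thus the sections of $\fa(N)$ give a base point free system on $Y$ of class
\begin{equation}\label{class}
Nh-\sum_j\sum_{p\in S\cap G_j}U_p,
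\end{equation}
where $h$ is the hyperplane class. Let $Z$ be a generic member.

{\it Vanishing.} Compactify $Y$ by blowing up $S$ and then $\fa$. Let $x\notin Y$ be a point of the first blow-up. If $x$ is on no $E_p$, let the circle act by scalars in affine coordinates centered at $x$. If $x\in E_p$, write affine coordinates centered at $p$ as $(uy_1,\dots,uy_k,u)$, with $x$ given by $u=y=0$, and let the circle act on $y$ by scalars. The orbits link once each hyperplane whose strict transform contains $x$. These hyperplanes define an edge which is not in $S$, so the monodromy along the orbits is not $1$. Near $x$ the ideal $\fa$ is generated, up to a power of $u$, by forms of a single degree in the rotated coordinates. Hence the action lifts to the second blow-up and fixes every point over $x$.

By 2.2, $Y$ and $Z$ are clean. The same actions show that $U_p$ is clean, and so is $\Lambda\cap U_p$ for {\it every} hyperplane $\Lambda\subset E_p$. Therefore
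\begin{equation}\label{van}
H^i_c(U_p,L)=H^i(U_p,L)=0\ \ (i\ne k),\qquad
H_c^i(\Lambda\cap U_p,L)=0\ \ (i\ne k-1).
\end{equation}
The varieties $Z\cap U$ and $Z\cap U_p$ are smooth and affine, of dimensions $k$ and $k-1$. So the Gysin sequence gives $H^{k+2}_c(Z,L)=H^{k+2}(Z,L)=0$.

{\it The weight.} By (\ref{van}) and the Gysin sequence, $H^k(Y,L)$ surjects onto $H^k(U,L)$. Thus $H^k_c(Y,L)=H^k(Y,L)$ is non-zero. It is pure, since its Hodge weights are both $\le k$ and $\ge k$. Choose $c\ne0$ in it of some type $(a,k-a)$. For a divisor $Z'$ on $Y$ put
$$q(Z')=\kappa\int_{\tilde Z'}c\wedge\bar c .$$
As $c$ has compact support, $q(Z')$ depends only on the class of $Z'$.

Put $b_p=q(U_p)$. By (\ref{HR}) and the cleanness of $U_p$, we have $b_p\ge0$, with equality only if the restriction $c_p$ of $c$ to $U_p$ is zero. Not all $c_p$ vanish, since $H^k_c(U,L)=0$. If $p$ is not dense, rotating the span of one of the two sets of equations is a circle action on $U_p$. Its monodromy is that of an edge of positive dimension, so $b_p=0$ by 2.2. Finally $q(h)=\sum_{p\in H}b_p$ for each $H\in\A$. Hence $q(h)>0$, and after rescaling $c$ we have $q(h)=1$ and (A1).

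{\it Proof of (A2).} By (\ref{class}), $q(Z)$ equals $w=N-\sum b(G_j)$. Let $S'$ be the set of points of $S-\bigcup G_j$ which are simple zeros of $P$. For $p\in S'$ the differential of $P$ defines a hyperplane $\Lambda_p\subset E_p$; put $\Pi_p=U_p-\Lambda_p$.

Take a generic section $Q$ of $\fa(N)$ and consider the divisors $Z_z=\{P+zQ=0\}$ on $Y$. Each $\Pi_p$ is a smooth open subset of the scheme $Z_0$. Remove the rest of $Z_0$ from the total space. We obtain a smooth family over a Zariski neighborhood of $0\in\CC$, with central fiber $\bigsqcup_{S'}\Pi_p$. Embed its cyclic cover equivariantly in a smooth variety, projective over the base, in which the closures $\bar\Pi_p$ of the $\tilde\Pi_p$ are smooth. Fix an invariant K\"ahler form on this variety.

For small $z\ne0$ the fiber is a smooth compactification of $\tilde Z_z$. By (\ref{HR}), the harmonic representative $\eta_z$ of $c$ on it has $\|\eta_z\|^2=w$. Each relatively compact open subset of $\bigsqcup\tilde\Pi_p$ can be moved into the nearby fibers by a smooth family of embeddings, and the induced metrics converge uniformly as $z\to0$. By weak compactness and a diagonal argument, the pull-backs of the $\eta_z$ have a weak limit $\eta$ on $\bigsqcup\tilde\Pi_p$. It is a closed $L^2$ form, it represents the restriction of $c$, and
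\begin{equation}\label{energy}
\sum_{p\in S'}\|\eta\|^2_{\tilde\Pi_p}\le w .
\end{equation}
Moreover $\eta$ is a closed current on $\bar\Pi_p$. Indeed, $\bar\Pi_p-\tilde\Pi_p$ is a proper analytic subset, so there are cut-off functions $\chi\to1$ supported in $\tilde\Pi_p$ with $\|d\chi\|_{L^2}\to0$, and then $d(\chi\eta)\to0$ in $L^1$.

By (\ref{van}), $H^{k+2}_c(\Pi_p,L)=0$ and there is an exact sequence
$$0\to H_c^{k-1}(\Lambda_p\cap U_p,L)\to H^k_c(\Pi_p,L)\to H^k_c(U_p,L)\to0 .$$
So $c_p$ is represented by a closed form $\alpha$ with compact support in $\tilde\Pi_p$. The first term has Hodge weights less than $k$, so the class of $\alpha$ in $H^k(\bar\Pi_p)$ has type $(a,k-a)$. By (\ref{HR}), its harmonic representative $\alpha_0$ has $\|\alpha_0\|^2=b_p$. Therefore
$$b_p=\kappa\int\eta\wedge\bar\alpha=\kappa\int\eta\wedge\bar\alpha_0\le\|\eta\|_{\tilde\Pi_p}\sqrt{b_p}.$$
With (\ref{energy}) this gives $\sum_{S'}b_p\le w$.
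\end{proof}

\paragraph{Step 2. Singular hypersurfaces.}
In Steps 2--4, $b$ is any admissible weight.

\begin{lem}\label{hyp}
Let $G_1,\dots,G_t$ and $\fa$ be as in {\rm(A2)}, with $t\le n$. Let $P\ne0$ be a section of $\fa^s(N)$, where $N\ge ts$, and put $w=N-s\sum b(G_j)$. Then
$$b\Bigl(\{P=0\}-\bigcup G_j\Bigr)\le C\bigl(w+\log(N+1)\bigr).$$
In particular, a union of $M$ linear subspaces of codimension $j$ has weight at most $CM^{1/j}$.
\end{lem}

\begin{proof}
A point of multiplicity $i+1$ is a simple zero of the $i$-th derivative of $P$ in a generic direction. This derivative is a section of $\fa^{\max(0,s-i)}(N-i)$. By (A2), the points of multiplicity $i+1$ outside $\bigcup G_j$ have weight at most $w+in$. So the zeros of multiplicity less than $2n$ contribute at most $C(w+1)$.

The other zeros lie on the hypersurface given by 2.4(d). For it $N'\ge ts'$, $N'\le N/2$ and $w'\le w/2+n^2$. Iterating at most $1+\log_2N$ times proves the first claim. For the second take $t=0$: by counting conditions, the subspaces lie on a hypersurface of degree at most $CM^{1/j}$.
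\end{proof}

\paragraph{Step 3. Points on many hyperplanes.}
The next lemma is a variant of a theorem of Elekes and T\'oth \cite{ET}. We include a proof over $\CC$.

\begin{lem}\label{rich}
There are $\gamma>0$ and $\tau_0$, depending only on $n$, with the following property. Let $\B$ be a set of $D$ hyperplanes, and let $\mu$ be a number with $\tau=\min(\mu,D/\mu)\ge\tau_0$. Then the points lying on at least $\mu$ hyperplanes of $\B$ are covered by linear subspaces of codimensions $j=2,\dots,n$, at most $C(\tau^{-\gamma}D/\mu)^j$ of them having codimension $j$.
\end{lem}

\begin{proof}
Put $\gamma_j=\frac12(4n)^{1-j}$, $\gamma=\gamma_n$ and $\mu_j=\mu\tau^{-\gamma_j}$. Note that $\mu_1>1$. Through each point in question choose a subspace $X$, of the smallest possible codimension $j$, which lies in at least $\mu_j$ hyperplanes. Then $2\le j\le n$, and every subspace strictly containing $X$ lies in fewer than $\mu_{j-1}$ hyperplanes. For $\tau_0$ large, the ratio $\rho=\mu_j/\mu_{j-1}=\tau^{(4n-1)\gamma_j}$ satisfies $16\le\rho\le D/\mu_j$.

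Each such $X$ lies in at least $(\mu_j/2)^{j-2}$ ordered independent $(j-2)$-tuples of hyperplanes. Fix a tuple, with span $W\subset V$. The equations outside $W$ define points of the projectivization of $V/W$, counted with multiplicities. Each $X$ lying in the tuple defines a line whose points have multiplicities less than $\mu_{j-1}$ and total multiplicity at least $\mu_j/2$.

Keep each point of multiplicity $i<\mu_{j-1}$ independently with probability $i/\mu_{j-1}$, and discard the others. The number of points kept has mean at most $D/\mu_{j-1}$ and second moment at most $2(D/\mu_{j-1})^2$. By Chebyshev's inequality, each of our lines keeps at least $\rho/4$ points with probability at least $1/2$. By 2.4(b) the number of these lines is at most
$$C\Bigl(\frac{D^2}{\mu_{j-1}^2\rho^3}+\frac D{\mu_{j-1}\rho}\Bigr)\le\frac{2C}\rho\Bigl(\frac D{\mu_j}\Bigr)^2 .$$
Summing over the tuples, there are at most $C(D/\mu_j)^j/\rho\le C(\tau^{-\gamma}D/\mu)^j$ subspaces $X$ of codimension $j$.
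\end{proof}

\begin{lem}\label{poor}
For each $\delta>0$ there are $K$ and $D_0$, depending only on $n$ and $\delta$, with the following property. Let $\B\subset\A$ consist of $D\ge D_0$ hyperplanes, none of which contains a subspace of codimension two in $\PP^n$ of weight greater than $1-2\delta$. Let $G_1,\dots,G_t$, $t\le n$, be subspaces of codimension at least two. Then the points outside $\bigcup G_j$ which lie on at least one and fewer than $K$ hyperplanes of $\B$ have weight at least $\delta D/(2K)$.
\end{lem}

\begin{proof}
Let $\mu(X)$ be the number of hyperplanes of $\B$ containing $X$. By Lemmas \ref{hyp} and \ref{rich}, the edges with $\mu(X)\ge\mu$ have total weight at most $C\tau^{-\gamma}D/\mu$. Summing over $\mu=2^iK$, with $K\ge\tau_0$, we get
$$\sum_{K\le\mu(X)<D/K}b_X\,\mu(X)\le CK^{-\gamma}D .$$
Fix $K$ so that the right side is at most $\delta D/4$.

For $D\ge K^2$, Lemma \ref{rich} covers the points on at least $D/K$ hyperplanes by boundedly many subspaces of codimension at least two. Let $T$ be the union of these and of the $G_j$. Then $b(T)\le M$, where $M$ depends only on $n$ and $K$.

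Suppose $H\in\B$ has $b(H\cap T)>1-\delta$. Then $H\cap T$ has weight more than $\delta$ outside any proper linear subspace of $H$. Choosing edges one after another, we see that $\sum b_{X_1}\cdots b_{X_n}\ge\delta^n$, the sum being over the $n$-tuples of edges in $T$ which span $H$. So there are at most $(M/\delta)^n$ such $H$. Every other $H\in\B$ has $b(H-T)\ge\delta$. For large $D$ it follows that $\sum_{X\not\subset T}b_X\mu(X)\ge3\delta D/4$. The terms with $\mu(X)<K$ therefore contribute at least $\delta D/2$.
\end{proof}

\paragraph{Step 4. Linear projections.}
Let $G_1,\dots,G_t$ be linear subspaces of codimensions $r_j+1\ge2$, each contained in a hyperplane of $\A$. Let $V_j\subset V$ be the space of forms vanishing on $G_j$, and put $V_J=\sum_{j\in J}V_j$. Call the $G_j$ {\it independent} if the sum $\sum V_j(x)$ is direct for generic $x$. Equivalently, the product $\pi:\PP^n\dashrightarrow\prod\PP^{r_j}$ of the projections from the $G_j$ is dominant. In this case $\sum r_j\le n$, and for non-empty $J$
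\begin{equation}\label{hall}
\dim V_J\ge1+\sum_{j\in J}r_j ,
\end{equation}
with equality if and only if $V_J(x)=\bigoplus_JV_j(x)$ for generic $x$.

Let $X$ be a linear subspace, and $V_0$ the space of forms vanishing on it. A point $p\in X-\bigcup G_j$ is {\it critical} for $X$ if the sum $V_0+\sum_{j\ge1}V_j(p)$ is not direct. This means that $\pi|_X$ is not a submersion at $p$.

\begin{lem}\label{crit}
If the $G_j$ are independent, the critical points for $X$ have weight at most $C\varepsilon$, where $\varepsilon=\sum(1-b(G_j))$.
\end{lem}

\begin{proof}
For $J\subset\{1,\dots,t\}$ and $W\in\{V_0,0\}$, let $R$ be the space of those $\lambda\in\bigoplus_JV_j$ with $\sum\lambda_j\in W$. Fix a basis of $R$ and consider the matrix of
$$M(x):R\to\CC^J,\qquad\lambda\mapsto(\lambda_j(x))_{j\in J}.$$
Its $j$-th row has entries in $V_j$. By (A2), the simple zeros of any minor outside $\bigcup G_j$ have weight at most $\varepsilon$. The total number of minors is at most $C$. So it is enough to show that a critical point $p$ is a simple zero of one of them.

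For this it suffices to find $J$, $W$, an element $\lambda\in\ker M(p)$ and a vector $v$ with $M(v)\lambda\notin\im M(p)$. Indeed, some minor of size ${\rm rk}\,M(p)+1$ then has non-zero derivative along $v$. Note that $\im M(p)$ lies in the hyperplane $\Sigma\subset\CC^J$ of vectors with zero sum.

Since $p$ is critical, there are $\lambda_j\in V_j(p)$, not all zero, with $\sum\lambda_j\in V_0$. If $\sum\lambda_j\ne0$, take all the indices, $W=V_0$, and any $v$ with $\sum\lambda_j(v)\ne0$. Otherwise take $W=0$ and a relation $\sum\lambda_j=0$, $\lambda_j\in V_j(p)$, with minimal support $J$. These $\lambda_j$ satisfy no other linear relation, so the vectors $M(v)\lambda$ fill $\Sigma$. If $\im M(p)$ were all of $\Sigma$, the rank of $M(x)$ would be maximal at $p$, and $\ker M(x)$ would be non-zero for every $x$. This contradicts independence.
\end{proof}

The next lemma is a special case of Lov\'asz's description of the Dilworth truncation \cite{Lo}.

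\begin{lem}\label{merge}
Let $G_1,\dots,G_t$ be independent. Suppose that they cease to be independent when a subspace of codimension two, with space of equations $W$, is added. Then $W\subset V_J$ for some non-empty $J$ for which {\rm(\ref{hall})} is an equality.
\end{lem}

\begin{proof}
Near a generic $x\in\CC^{n+1}$, choose a generator $w$ of $W(x)$ depending holomorphically on $x$. We have uniquely $w=\sum_{j\in J}\lambda_j$ with $0\ne\lambda_j\in V_j(x)$, and the $\lambda_j$ depend holomorphically on $x$. Put $W'=\bigoplus_JV_j(x)$. Choose $e_j\in V_j$ and $e\in W$ with value $1$ at $x$.

Since $\lambda_j$ vanishes at $x$, its derivative with respect to $x$ along $v$ is $-\lambda_j(v)e_j$ modulo $V_j(x)$. The same holds for $w$ and $e$. Hence $\sum_J\lambda_j(v)(e_j-e)\in W'$ for all $v$. The $\lambda_j$ are linearly independent, so $e_j-e\in W'$ for all $j\in J$. Thus $V_J=W'\oplus\CC e\supset W$.
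\end{proof}

\paragraph{Step 5. Sequences of arrangements.}
We suppress the index of the sequence.

\begin{prop}\label{seq}
Let $(\A,b)$ run through a sequence of essential arrangements in $\PP^n$ with admissible weights. Along a subsequence there are subspaces $G_1,\dots,G_t$, $t\ge0$, of codimensions $r_j+1\ge2$, with $b(G_j)\to1$ and $\sum r_j\le n-1$, such that the number $D$ of hyperplanes containing no $G_j$ behaves in one of two ways.

{\rm(a)} $D\to\infty$, and there are constants $K$ and $c_0>0$ such that the edges of multiplicity less than $K$ have total weight at least $c_0D$. If $t\ge1$, this remains true when vertices are omitted.

{\rm(b)} $D$ is bounded. If moreover $t\ge1$, and every edge with $b_X>0$ is a vertex or has $m(X)>D$, then eventually every hyperplane of $\A$ contains an edge of positive dimension with $b_X>0$.
\end{prop}

\begin{proof}
Consider all subsequences, and all independent families $G_1,\dots,G_t$ along them with constant $t$ and $r_j$ and with $b(G_j)\to1$. Choose one for which $r=\sum r_j$ is maximal and, subject to this, $t$ is minimal. Let $\B$ be the set of hyperplanes containing no $G_j$. We may pass to further subsequences freely.

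{\it If {\rm(\ref{hall})} is an equality along a subsequence, then $|J|=1$.} Let $I$ be a non-empty proper subset of $J$. Let $p$ lie in $G_j$ for $j\in I$ but not for $j\in J-I$. The sum $V_I+\sum_{J-I}V_j(p)$ lies in $V_J(p)$, which has dimension $\sum_Jr_j$. By (\ref{hall}) for $I$, this sum is not direct. By Lemma \ref{crit} for the family $J-I$, the weight of such points tends to $0$. Hence $b(\bigcap_JG_j)\to1$. Replacing the $G_j$, $j\in J$, by their intersection preserves independence and $r$. So $|J|=1$ by the minimality of $t$.

This has two consequences. First, $r\le n-1$: otherwise (\ref{hall}) is an equality for the set of all indices, so $t=1$ and $G_1$ is empty. Second, $\B$ eventually satisfies the condition on subspaces of codimension two in Lemma \ref{poor}, for some fixed $\delta>0$. If not, along a subsequence there are such subspaces $G\subset H\in\B$ with $b(G)\to1$. By the maximality of $r$, Lemma \ref{merge} applies to $G$. It gives $l_H\in V_J$ with $|J|=1$, contrary to $H\in\B$.

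\medskip
{\it Suppose $D\to\infty$.} We claim that for $t\ge1$ the set $Z$ of points which are critical for some edge of $\B$ has weight $o(D)$.

Fix $0<\sigma<1$ and a large integer $\ell$, and put $e=\lceil\sigma D\rceil$. Let $\cal R$ be the product of spaces of polynomials $(V\cdot V_1^\ell\cdots V_t^\ell)^e$. Its elements are sections of $\fa^{\ell e}(N)$, where $N=e+t\ell e$. The $r$ affine coordinates of $\pi$ are algebraically independent. Complete them to a transcendence basis by $n-r$ affine coordinates of $\PP^n$. Counting monomials in this basis gives
$$\dim{\cal R}\ge(e/n)^n\ell^r .$$

Let $X$ be an edge of $\B$ of dimension $f$, not contained in $\bigcup G_j$. Suppose first that $\pi|_X$ is not dominant. The multidegrees of its graph count solutions of generic linear equations, so they are $0$ or $1$. Those involving at least $r$ hyperplanes from $\prod\PP^{r_j}$ vanish. So the image of $X$ under the system $V\cdot V_1^\ell\cdots V_t^\ell$ has degree at most $C\ell^{r-1}$. By 2.4(c), vanishing on $X$ imposes at most $C\ell^{r-1}e^f$ conditions on $\cal R$.

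If $\pi|_X$ is dominant, its critical points lie on a hypersurface of $X$ of degree at most $t$. It is given by a maximal minor of the matrix $M(x)$ of Lemma \ref{crit}, formed with all the indices and $W=V_0$. This imposes at most $CN^{f-1}$ conditions, which is again at most $C\ell^{r-1}e^f$ for large $D$.

There are at most $D^{n-f}$ edges of dimension $f$. So $Z$ imposes at most $C\sigma^{-n}\ell^{r-1}e^n$ conditions. If $\ell$ is large in terms of $\sigma$ and $n$, some non-zero $P\in\cal R$ vanishes on $Z$. Lemma \ref{hyp} gives
$$b(Z)\le C\bigl(e+\ell e\varepsilon+\log(N+1)\bigr),\qquad\varepsilon=\sum(1-b(G_j))\to0 .$$
Thus $\limsup b(Z)/D\le C\sigma$, which proves the claim. For $t=0$ the set $Z$ is empty.

By Lemma \ref{poor}, there are dense edges of total weight at least $c_0D$ whose generic point $p$ is outside $Z\cup\bigcup G_j$ and lies on at least one and fewer than $K$ hyperplanes of $\B$. Let $V_0$ be the span of the equations of these hyperplanes. The sum $V_0+\sum_{j\ge1}V_j(p)$ is direct, and the equation of any other hyperplane through $p$ lies in some $V_j(p)$. By density there is no other hyperplane through $p$, so the multiplicity is less than $K$. If $t\ge1$, then $V_0\ne V(p)$ because $V_1(p)\ne0$, so the edge is not a vertex. This proves (a).

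\medskip
{\it Suppose $D$ is bounded}, and make the assumptions in (b). For the generic point $p$ of an edge $X$ with $b_X>0$, put $J=\{j:p\notin G_j\}$. Let $V_0$ be spanned by the $V_j$ with $j\notin J$ and by the equations of the hyperplanes of $\B$ through $p$. There are boundedly many pairs $(V_0,J)$. By Lemma \ref{crit}, after discarding edges of total weight $o(1)$, the sum $V_0+\sum_JV_j(p)$ is direct. By density, the equations of all hyperplanes through $p$ then lie in one summand.

If $X$ is a vertex, this summand is $V(p)$ and the others vanish. It is not of the form $V_j(p)$ with $j\in J$, since $V_j\ne V$. So $J$ is empty, and $X$ lies in $G=\bigcap G_j$. If $X$ lies in a hyperplane of $\B$ and $m(X)>D$, the summand is $V_0$. Some hyperplane through $p$ has its equation in some $V_j$, and necessarily $j\notin J$. So $X\subset\bigcup G_j$.

Now assume that, along a subsequence, some hyperplane has all its weight on vertices. Then $b(G)\to1$. Since $b(G_j)\le1$, we get $b(\bigcup G_j-G)\to0$. For $H\in\B$ the previous paragraph now gives $b(H\cap G)\to1$, and so $b(G-H)\to0$. As $\A$ is essential, no point of $G$ lies on all hyperplanes of $\B$. Hence $b(G)\le\sum_{H\in\B}b(G-H)\to0$, a contradiction.
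\end{proof}

\paragraph{Step 6. Proof of Theorem \ref{main}.}
By 2.1 we may assume that $\A$ is essential in $\PP^n$, $n=k+1$. Non-resonance of an edge is a Zariski open condition on $L$. So by 2.4(a) there is a local system of finite order with $H^k\ne0$ whose resonant edges are all resonant for $L$. Thus we may assume that $L$ has finite order.

If the theorem fails, take a sequence of counterexamples for the constants $1,2,3,\dots$. Give them the weights of Proposition \ref{weights} and apply Proposition \ref{seq}. All the weight is on vertices, so $t=0$ in both cases, and $D=d$.

In case (b), $d$ is bounded, and there is at least one resonant dense vertex, of multiplicity at most $d$. In case (a), let $M$ be the number of resonant dense vertices of multiplicity less than $K$. Lemma \ref{hyp} gives $c_0d\le CM^{1/n}$, so $M\ge(c_0/C)^nd^n$. In both cases the late terms of the subsequence are not counterexamples. \qed

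\section{Holomorphic forms.}

Let $H^{k,0}$ be the space of holomorphic $k$-forms on a smooth compactification of $F$. It does not depend on the compactification, and it is a subspace of $H^k(F,\CC)$ invariant under the monodromy. On this subspace no assumption on the resonant edges is needed to construct a weight.

\begin{theo}\label{holo}
For each $k\ge1$ there is a constant $C'(k)$ with the following property. Let $\A$ have rank at least $k+2$, and let $\xi$ be an eigenvalue on $H^{k,0}$ of order greater than $C'(k)$. Then:

{\rm(1)} every hyperplane of $\A$ contains a dense edge $X$ of codimension at most $k$ with $\xi^{m(X)}=1$;

{\rm(2)} there are edges $X_1,\dots,X_t$ of codimension at least two, with $\sum(\codim X_j-1)\le k$, such that all but at most $C'(k)$ hyperplanes contain one of them.
\end{theo}

\begin{proof}
An eigenform $\omega\ne0$ stays non-zero over a generic linear subspace of dimension at least $k$. So we may assume that $\A$ is essential in $\PP^n$, $n=k+1$. Blowing up the dense edges gives a compactification $\bar U$ of $U$ whose boundary $\bigcup E_X$ has normal crossings \cite{STV}. The pull-back of a hypersurface contains $E_X$ with coefficient equal to its multiplicity along $X$.

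Near a boundary point, extract $d$-th roots $u_i$ of the local equations of the $E_X$. The resulting chart maps finitely to the normalization of $\bar U$ in $F$. The pull-back of $\omega$ to the chart is holomorphic outside codimension two, hence everywhere. Thus $i^{k^2}\omega\wedge\bar\omega$ is a closed semipositive form on $\bar U$, viewed as an orbifold. Its integral $q(Z)$ over a divisor $Z$ depends only on the class of $Z$, and $q(Z)\ge0$ if $Z$ is effective. It is positive on a generic hyperplane, and we normalize this value to be $1$.

Put $b_X=q(E_X)$. Pulling back $H\in\A$ gives (A1). For $P$ as in (A2) we have
$$N\ge\sum_Xb_X\,{\rm mult}_XP\ge\sum_jb(G_j)+b\Bigl(\{P=0\}-\bigcup G_j\Bigr),$$
so $b$ is admissible. If $E_X$ is given by $u_1=0$, the rotation of $u_1$ through $2\pi/d$ fixes this divisor pointwise and multiplies $\omega$ by $\xi^{\pm m(X)}$. So $b_X=0$ unless $\xi^{m(X)}=1$.

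Apply Proposition \ref{seq} to a sequence of counterexamples for the constants $1,2,3,\dots$. The multiplicities of the edges with $b_X>0$ tend to infinity, and so does $d$. Hence we are in case (b), with $t\ge1$, and this gives (1) for the late terms. For (2), let $X_j$ be the intersection of the hyperplanes containing $G_j$, and omit those $X_j$ which are hyperplanes. At most $D+n$ hyperplanes contain none of the remaining $X_j$. This is a contradiction.
\end{proof}

\section{Remarks and Examples.}

In the first two examples we map $F$ dominantly to a variety of dimension $k$ carrying a square integrable holomorphic $k$-form. Such a form extends to any smooth compactification, so its pull-back is a non-zero element of $H^{k,0}$.

\begin{exam}
{\it The constant is at least $\binom{k+2}2$, and the exponent $k+1$ is optimal.}
Let $r=k+2$ and $m=\binom r2$, and let $e>1$ satisfy $e\equiv1\bmod m$. Consider the monomial arrangement $\prod_{i<j}(x_i^e-x_j^e)=0$ in $\PP^{r-1}$, for which $d=em$. An edge determines a partition of $\{1,\dots,r\}$ according to the values of the $x_i^e$. Its multiplicity is congruent modulo $m$ to the number of pairs lying in a common block. So for $\xi$ of order $m$ the only resonant edges are the $(d/m)^{k+1}$ vertices with $x_1^e=\dots=x_r^e$. They have multiplicity $m$.

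The functions $z_i=x_i^e$ map $F$ dominantly to the hypersurface $\prod_{i<j}(z_i-z_j)=1$ in $\CC^r/\CC(1,\dots,1)$. On it take the form
$$\Omega\big/(z_1-z_2)(z_2-z_3)\cdots(z_r-z_1),$$
where $\Omega$ is the contraction of a constant volume form with the Euler field. The dense edges of the braid arrangement correspond to subsets of size $j$, with $2\le j<r$. Along the corresponding boundary divisor the form has order at least $(j-2)-(j-1)+\binom j2/m>-1$. So it is square integrable. The monodromy of $F$ multiplies it by $e^{-2\pi i/m}$.
\end{exam}

\begin{exam}
{\it The codimension $k$ is optimal in Corollary \ref{order}.}
For $k=2$ take $(x_0^m-x_1^m)(x_2^m-x_3^m)=0$. By the K\"unneth formula it has eigenvalues of order $m$ on $H_2$.

For $k\ge3$ put $N=k-1$. Let $x=(x_0,\dots,x_N)$ and $y=Ax$, where $A$ is a generic skew-symmetric matrix. The quadrics $q_i=x_iy_i$ satisfy $\sum q_i=0$; for $N=3$ their components form the M\"obius configuration. The quadrics $q_1,\dots,q_N$ are algebraically independent, as one sees by specializing to $q_i=x_ix_0$. Any $N$ of the forms $x_i,y_i$ are linearly independent. Indeed, this says that the submatrix $A_{I,J}$ has rank $|I|$ when $|J|=|I|+1$. One checks it by specializing $A$ to the matrix of a matching in which every element of $I$ has a partner in $J$.

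Let $m>2N+2$ and $w=m-N$. As in the polarization construction of \cite{DS}, replace $x_0$ and $y_0$ by pencils in new variables $u,v$:
$$q_1\cdots q_N\,(x_0^w-u^w)(y_0^w-v^w)=0 .$$
This is an essential arrangement of $2m$ hyperplanes in $\PP^{k+1}$. Consider an edge of codimension at most $k-1=N$. According as it lies in none, one or both of the axes of the two pencils, its multiplicity belongs to $[1,2N+2]$, $[w,m-1]$ or $[2w,2m-1]$. So it is not divisible by $m$.

Put $z_i=q_i/q_0$, $s=u/x_0$ and $s'=v/y_0$. Then $F$ maps dominantly to the $k$-dimensional variety
$$z_1+\dots+z_N=-1,\qquad q_0^m\,z_1\cdots z_N(1-s^w)(1-s'^w)=1 .$$
The form $q_0^{m-1}dz_1\wedge\dots\wedge dz_{N-1}\wedge ds\wedge ds'$ is square integrable, because $\alpha=1-1/m$ satisfies $\alpha<1$, $N\alpha>N-1$ and $w\alpha>1$. The monodromy multiplies it by $e^{-2\pi i/m}$, and $m$ is arbitrarily large.
\end{exam}

\begin{exam}
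{\it Part {\rm(2)} of Theorem \ref{holo} does not extend to all classes.}
Take the arrangement $\prod_{j=1}^n(x_j^m-x_0^m)=0$ with $n\ge3$, and $\xi$ of order $m>1$. The set $U-\{x_0=0\}$ is a product of $n$ punctured lines and has cohomology with coefficients in $L$ only in degree $n$. On $U\cap\{x_0=0\}$ the system $L$ is trivial. The Gysin sequence gives $H^2(U,L)\ne0$. But edges as in (2), with $k=2$, account for at most two of the $n$ pencils and boundedly many further hyperplanes.
\end{exam}

\begin{rem}
We have not determined whether part (1) of Theorem \ref{holo} holds for classes of arbitrary Hodge type. Corollary \ref{order} does not assert that its edge is dense, or that it lies in a prescribed hyperplane. The reason is that the vanishing (\ref{van}), for every $p$ and every $\Lambda$, was derived from the non-resonance of all edges of positive dimension. The best bound on the order is also left open. For $k=1$ it is $4$ or $5$, by the Hesse arrangement and \cite{XYZ}.
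\end{rem}

\end{document}
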